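\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Zodd}{\mathbb{Z}_{\mathrm{odd}}}
\newcommand{\Nodd}{\mathbb{N}_{\mathrm{odd}}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Breathers for semilinear wave equations: a short proof]
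{A short existence proof for breather solutions of semilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35L71; Secondary: 35B10, 35A15}
\keywords{semilinear wave equation, breather solutions, dual variational method,
energy estimate}

\begin{abstract}
We give a short proof of a theorem of Henninger, Ohrem and Reichel, by which the
equation $V(x)u_{tt}-u_{xx}=\pm\Gamma(x)|u|^{p-1}u$ on $\R^2$ has infinitely many
breathers for every $p\in(1,\infty)$ if a spectral gap condition holds and $\Gamma$
decays or the medium is asymptotically periodic. The gap condition yields an energy
estimate for time-antiperiodic solutions of the linear equation. This estimate and the
one-dimensional Sobolev inequality replace the analysis of the spectral measure of
$-\frac{1}{V(x)}\frac{\mathrm d^2}{\mathrm dx^2}$ in the original proof. Breathers are
then found by maximizing a quadratic form on the unit ball of $L^{(p+1)/p}$. Three of
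the original hypotheses turn out to be unnecessary: bounded variation of $V$,
periodicity of $V$ near $\pm\infty$ when $\Gamma$ decays, and the condition on the
point spectrum.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the semilinear wave equation
\begin{equation}\label{eq:basic}
  V(x)u_{tt}-u_{xx}=\Gamma(x)|u|^{p-1}u,\qquad (x,t)\in\R^2,
\end{equation}
with $p>1$. A \emph{breather} is a real-valued solution that is periodic in $t$ and
tends to $0$ as $|x|\to\infty$. Henninger, Ohrem and Reichel \cite{HOR} constructed
breathers of frequency $\omega$, for all $p>1$, when the numbers $k^2\omega^2$ with $k$
odd lie well inside spectral gaps of
\[
  L=-\frac1{V(x)}\frac{\mathrm d^2}{\mathrm dx^2}.
\]
Our aim is a simpler proof of their theorem.

A variational proof has to deal with two features of the wave operator
$\Box=\partial_t^2+L$. First, its inverse gains only one derivative, and Sobolev's
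embedding in two variables then gives local compactness only for $p<3$. In \cite{HOR}
all $p$ are reached by computing the spectral measure of $L$ from Weyl--Titchmarsh and
Floquet theory, bounding the generalized eigenfunctions uniformly, and summing over
bands and eigenvalues. Second, the quadratic form of $\Box$ is strongly indefinite.
This is handled in \cite{HOR} with the Nehari--Pankov manifold \cite{SW} and an
analysis of Palais--Smale sequences.

We avoid the spectral analysis by summing over the temporal frequencies before making
any estimate in $x$. The sum has a closed form: with $T=\frac{2\pi}\omega$, the inverse
of $\Box$ on $\frac T2$-antiperiodic functions is
\begin{equation}\label{eq:idea}
  (Kf)(t)=\int_0^{T/2}
  \frac{\sin\bigl((s-\frac T4)\sqrt L\bigr)}{2\sqrt L\,\cos\bigl(\frac T4\sqrt L\bigr)}
  \,f(t-s)\dd s .
\end{equation}
The gap condition says exactly that the cosine has a bounded inverse. Hence $K$ gains
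its derivative at \emph{each fixed time}, and Sobolev's inequality is needed only in the
single variable $x$, where no exponent is critical. The indefiniteness is removed by
passing to the dual problem, which we solve by direct maximization.

We work under two assumptions.
\begin{enumerate}
  \item[(H1)] $V,\Gamma\in L^\infty(\R)$, $\essinf_\R V>0$, and $\Gamma>0$ almost
  everywhere.
\end{enumerate}
Then $L$ is self-adjoint and nonnegative in $L^2(\R,V\mathrm dx)$ with domain
$H^2(\R)$, and its quadratic form is $\int_\R|h'|^2\dd x$ on $H^1(\R)$.
\begin{enumerate}
  \item[(H2)] For some $\omega>0$ we have
  $\delta\coloneqq\inf\{|\sqrt\lambda-k\omega|:\lambda\in\sigma(L),\ k\in\Nodd\}>0$.
\end{enumerate}
Throughout, $T=\frac{2\pi}{\omega}$ and $\T=\R/T\Z$.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$. Assume \textup{(H1)}, \textup{(H2)} and one of the following
conditions.
\begin{enumerate}
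  \item[\textup{(a)}] \textup{(compact case)} $\Gamma(x)\to0$ as $|x|\to\infty$.
  \item[\textup{(b)}] \textup{(asymptotically periodic case)}
  $\Gamma=\Gamma_\per+\Gamma_\loc$, the functions $V$ and $\Gamma_\per$ have a common
  period $X>0$, and $0\le\Gamma_\loc(x)\to0$ as $|x|\to\infty$.
\end{enumerate}
Then there are infinitely many nontrivial $T$-periodic breathers $u\in H^2(\R\times\T)$
that solve \eqref{eq:basic} almost everywhere. The same is true with $-\Gamma$ in place
of $\Gamma$ in \eqref{eq:basic}.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{HOR}. Indeed, (H2) is assumption
(A3) there, and (H1) is (A1) without the requirement that $V$ have locally bounded
variation. We do not assume (A2), the periodicity of $V$ near $\pm\infty$, or (A4), a
summability condition on the eigenvalues of $L$. As in \cite{HOR}, the construction
yields a ground state, see Remark~\ref{rem:ground}. The formula for the spectral measure
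in \cite{HOR} is of independent interest and is not recovered here.
\end{remark}

Let us place the argument in the literature. Breathers in periodic media were obtained
by Blank, Chirilus-Bruckner, Lescarret and Schneider \cite{BCLS} through spatial
dynamics. Variational constructions based on Floquet--Bloch theory are due to Hirsch and
Reichel \cite{HR} and, on a metric graph, to Maier, Reichel and Schneider \cite{MRS}.
The approach of \cite{HOR} has since been carried over to Maxwell's equations by Ohrem
\cite{Ohrem} and to rogue waves by Henninger \cite{Henninger}. Both papers keep versions
of the three hypotheses just mentioned. We know of no proof of
\cite[Theorem~1.1]{HOR} other than the original one.

Our tools are classical. The dual variational method for wave equations goes back to
Brezis, Coron and Nirenberg \cite{BCN}, and Ev\'equoz and Weth \cite{EW} developed it
for Helmholtz equations with decaying or periodic coefficients. Closest to our setting
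are the applications to breathers by Mandel and Scheider \cite{MS}, who estimate the
inverse wave operator one temporal mode at a time, and by Ohrem \cite{Ohrem}, who
combines the functional calculus of \cite{HOR} with the mountain pass theorem. Our
compactness argument is a simple instance of Lions' exclusion of vanishing and dichotomy
\cite{Lions}. The link between periodic solutions of linear second-order equations and
the spectrum of the cosine family is also well known, see \cite{CL,Nguyen}. From
\cite{HOR} we keep the antiperiodic setting, the $H^1$-bound in Lemma~\ref{lem:L2}, and
the device for passing from one breather to infinitely many. What we add is the
observation that \eqref{eq:idea} supplies all the boundedness and compactness that the
dual method requires. No result from the papers above is used in the proofs.

In Section~\ref{sec:proof} we derive Theorem~\ref{thm:main} from one linear estimate,
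Proposition~\ref{prop:K}, which is proved in Section~\ref{sec:Lp}.
Appendix~\ref{sec:examples} is not part of the proof. It shows that
Theorem~\ref{thm:main} applies to potentials that are not periodic on any half-line.

\section{Proof of the main result}\label{sec:proof}

Set $q=p+1>2$ and $q'=\frac{p+1}p<2$. Lebesgue spaces always carry the weight $V$. We
write $|\cdot|_r$ for the norm of $L^r(\R,V\mathrm dx)$, $\norm{\cdot}_r$ for the norm
of $L^r=L^r(\R\times\T,V\mathrm dx\,\mathrm dt)$, and
$\ip fg=\int_{\R\times\T}fg\,V\dd x\dd t$. The closed subspace of real-valued
$f\in L^r$ with $f(x,t+\frac T2)=-f(x,t)$ is denoted by $L^r_\ap$. Constants $C$ depend
only on $V,\Gamma,\omega,p$.

Every $f\in L^2_\ap$ has an expansion $f=\sum_{k\in\Zodd}\hat f_k(x)\ee^{\ii k\omega t}$,
and we define
\begin{equation}\label{eq:K}
  Kf=\sum_{k\in\Zodd}(L-k^2\omega^2)^{-1}\hat f_k\;\ee^{\ii k\omega t}.
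\end{equation}
Thus $K\Box u=u$ for all $u\in H^2(\R\times\T)\cap L^2_\ap$.

\begin{lemma}\label{lem:L2}
$K$ is a bounded symmetric operator on $L^2_\ap$ with values in $H^1(\R\times\T)$. If
$f,f_t\in L^2_\ap$, then $Kf\in H^2(\R\times\T)$ and $\Box Kf=f$.
\end{lemma}

\begin{proof}
By (H2) we have $|\lambda-k^2\omega^2|\ge\delta(\sqrt\lambda+|k|\omega)$ for
$\lambda\in\sigma(L)$ and $k\in\Zodd$. So the modes of $u=Kf$ satisfy
$|\sqrt L\hat u_k|_2+|k|\omega|\hat u_k|_2\le\frac2\delta|\hat f_k|_2$. The resolvents in
\eqref{eq:K} are symmetric and commute with complex conjugation, and the first claim
follows. If $f_t\in L^2_\ap$, then $u_t=Kf_t\in H^1(\R\times\T)$, so that
$u_{tt},u_{tx}\in L^2$. The identities $L\hat u_k=\hat f_k+k^2\omega^2\hat u_k$ now give
$-u_{xx}=V(f-u_{tt})\in L^2$.
\end{proof}

The central estimate is the following. Its proof is given in Section~\ref{sec:Lp}.

\begin{proposition}\label{prop:K}
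$K$ extends from $L^2_\ap\cap L^{q'}$ to a bounded operator
$K\colon L^{q'}_\ap\to L^2_\ap\cap L^\infty$ that maps bounded sets to uniformly
equicontinuous sets of functions.
\end{proposition}

In particular, $K\colon L^{q'}_\ap\to L^q_\ap$ is bounded, and it is symmetric by
density. By the Arzel\`a--Ascoli theorem,
\begin{equation}\label{eq:compact}
  K\colon L^{q'}_\ap\to C([-R,R]\times\T)\quad\text{is compact for every }R>0 .
\end{equation}

To treat both signs at once, fix $\kappa\in\{1,-1\}$ and put $\gamma=(\Gamma/V)^{1/q}$.
The equation to be solved is
\begin{equation}\label{eq:box}
  \Box u=\kappa\gamma^q|u|^{p-1}u .
\end{equation}
With $Q(f)=\kappa\ip{Kf}f$ we consider the maximization problem
\[
  M=\sup\bigl\{Q(\gamma v):v\in L^{q'}_\ap,\ \norm v_{q'}\le1\bigr\}.
\]

\begin{lemma}\label{lem:M}
We have $0<M<\infty$, and $Q(\gamma v)\le M\norm v_{q'}^2$ for all $v\in L^{q'}_\ap$.
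\end{lemma}

\begin{proof}
Only $M>0$ needs an argument. For $0\ne\phi\in C_c^\infty(\R)$ and $k\in\Nodd$, the
function $f=\Box(\phi(x)\cos k\omega t)$ is bounded with compact support, and
\[
  \ip{Kf}f=\frac T2\int_\R\bigl(|\phi'|^2-k^2\omega^2V\phi^2\bigr)\dd x .
\]
This is negative if $k$ is large, and positive if $k=1$ and $\phi$ is supported in a
short interval. So for either $\kappa$ there is an $f\in L^{q'}_\ap$ with $Q(f)>0$. Since
$\gamma>0$ almost everywhere, the functions
$v_n=\mathbf 1_{\{\gamma>1/n\}}f/\gamma\in L^{q'}_\ap$ satisfy $Q(\gamma v_n)\to Q(f)$.
\end{proof}

The next lemma says that a failure of weak continuity can only come from spatial
infinity.

\begin{lemma}\label{lem:weak}
Let $a,b\in L^\infty(\R)$ with $a(x)-b(x)\to0$ as $|x|\to\infty$. If
$v_n\rightharpoonup v$ in $L^{q'}_\ap$, then $Q(av_n)-Q(bv_n)\to Q(av)-Q(bv)$.
\end{lemma}

\begin{proof}
By symmetry, $Q(av)-Q(bv)=\kappa\ip{Sv}v$ with $Sv=(a-b)K((a+b)v)$. The operators
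$\mathbf 1_{\{|x|\le R\}}S\colon L^{q'}_\ap\to L^q$ are compact by \eqref{eq:compact},
and they converge to $S$ in norm as $R\to\infty$. Hence $S$ is compact and $Sv_n\to Sv$
in $L^q$.
\end{proof}

\begin{proposition}\label{prop:max}
In both cases of Theorem~\ref{thm:main} the supremum $M$ is attained.
\end{proposition}

\begin{proof}
Choose $v_n\in L^{q'}_\ap$ with $\norm{v_n}_{q'}\le1$, $Q(\gamma v_n)\to M$ and
$v_n\rightharpoonup v$. Then $\norm v_{q'}\le1$.

\medskip
\emph{Case (a).} Lemma~\ref{lem:weak} with $a=\gamma$ and $b=0$ gives $Q(\gamma v)=M$.

\medskip
\emph{Case (b), Part 1: we may assume $v\neq0$.} Almost everywhere we have
$\Gamma_\per(x)=\lim_{n\to\infty}\Gamma(x+nX)\ge0$. So
$\gamma_\per=(\Gamma_\per/V)^{1/q}$ is well defined and $X$-periodic, and
$0\le\gamma-\gamma_\per\le(\Gamma_\loc/V)^{1/q}\to0$ as $|x|\to\infty$.

Suppose that $v=0$. Then $Q(\gamma_\per v_n)\to M$ by Lemma~\ref{lem:weak}. The functions
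$w_n=K(\gamma_\per v_n)$ are bounded in $L^2$, and for large $n$
\[
  \tfrac M2\le Q(\gamma_\per v_n)\le C\norm{w_n}_q
  \le C\norm{w_n}_2^{2/q}\norm{w_n}_\infty^{1-2/q}.
\]
Hence there are $\eta>0$ and $y_n\in X\Z$ such that the maximum of $|w_n|$ on
$[y_n,y_n+X]\times\T$ is at least $\eta$ for large $n$. Put
\[
  \tilde v_n(x,t)=\frac{\gamma_\per(x)}{\gamma(x)}\,v_n(x+y_n,t),
\]
so that $\gamma\tilde v_n$ is the translate of $\gamma_\per v_n$ by $y_n$. As $V$ is
$X$-periodic, this translation preserves our norms and commutes with $L$, hence with
$K$. Therefore
\[
  \norm{\tilde v_n}_{q'}\le1,\qquad
  Q(\gamma\tilde v_n)=Q(\gamma_\per v_n)\to M,\qquad
  \max_{[0,X]\times\T}|K(\gamma\tilde v_n)|\ge\eta .
\]
We replace $(v_n)$ by a weakly convergent subsequence of $(\tilde v_n)$. It is again
maximizing, and its limit is nonzero by \eqref{eq:compact}.

\medskip
\emph{Case (b), Part 2: a nonzero limit is a maximizer.} Let
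$\theta=\norm v_{q'}^{q'}\in(0,1]$ and $\chi_R=\mathbf 1_{\{|x|>R\}}$. By
Lemma~\ref{lem:M},
\[
  Q(\gamma\chi_Rv_n)\le M\norm{\chi_Rv_n}_{q'}^2
  \le M\bigl(1-\norm{(1-\chi_R)v_n}_{q'}^{q'}\bigr)^{2/q'} .
\]
Lemma~\ref{lem:weak} with $a=\gamma$, $b=\gamma\chi_R$ and the weak lower semicontinuity
of the norm thus give
\[
  M\le Q(\gamma v)-Q(\gamma\chi_Rv)
  +M\bigl(1-\norm{(1-\chi_R)v}_{q'}^{q'}\bigr)^{2/q'} .
\]
Letting $R\to\infty$ we obtain
\[
  M\le Q(\gamma v)+M(1-\theta)^{2/q'}\le M\bigl(\theta^{2/q'}+(1-\theta)^{2/q'}\bigr).
\]
Since $2/q'>1$, this is impossible for $0<\theta<1$. Hence $\theta=1$ and
$Q(\gamma v)=M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Existence.} Let $v$ be a maximizer. By Lemma~\ref{lem:M} we have
$\norm v_{q'}=1$, and $v$ maximizes $w\mapsto Q(\gamma w)-M\norm w_{q'}^2$ on all of
$L^{q'}_\ap$. Differentiating at $v$ gives
\[
  \kappa\gamma K(\gamma v)=M|v|^{1/p}\operatorname{sign}v ;
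\]
antiperiodic test functions suffice here because both sides belong to $L^q_\ap$. Set
$c=M^{-p/(p-1)}$ and $u=\kappa cK(\gamma v)$. Then
$\gamma^p|u|^{p-1}u=(cM)^pv=cv$. So $u\neq0$, and
\[
  u=Kf\qquad\text{with}\qquad f=\kappa c\gamma v=\kappa\gamma^q|u|^{p-1}u .
\]

\emph{Decay and regularity.} By Proposition~\ref{prop:K}, $u$ is bounded, uniformly
continuous and square integrable. Hence $u(x,t)\to0$ as $|x|\to\infty$, uniformly in $t$,
and $f\in L^2_\ap$. Lemma~\ref{lem:L2} gives $u\in H^1(\R\times\T)$, and so
$f_t=\kappa p\gamma^q|u|^{p-1}u_t\in L^2_\ap$. By the same lemma, $u\in H^2(\R\times\T)$
and \eqref{eq:box} holds almost everywhere.

\medskip
\emph{Multiplicity.} For $m\in\Nodd$, assumption (H2) remains true with $m\omega$ in
place of $\omega$. What we have proved therefore yields a nontrivial
$\frac T{2m}$-antiperiodic breather $u_m$. It has period $\frac Tm$, so it belongs to
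$H^2(\R\times\T)$. It is continuous and not constant in $t$, so its minimal period lies
in $(0,\frac Tm]$. Thus infinitely many different minimal periods occur among the $u_m$.
\end{proof}

\begin{remark}\label{rem:ground}
The solution $u$ is a ground state. Indeed, let
$\tilde u\in H^2(\R\times\T)\cap L^2_\ap$ be any nontrivial solution of \eqref{eq:box},
and put $\tilde v=\gamma^p|\tilde u|^{p-1}\tilde u$ and
$I=\int_{\R\times\T}\Gamma|\tilde u|^{p+1}\dd x\dd t$. From
$\tilde u=\kappa K(\gamma\tilde v)$ we get
$I=\norm{\tilde v}_{q'}^{q'}=Q(\gamma\tilde v)\le MI^{2/q'}$. So
$I\ge M^{-(p+1)/(p-1)}$, with equality for $\tilde u=u$. The action of $\tilde u$ is
\[
  \int_{\R\times\T}\Bigl(\kappa(\tilde u_x^2-V\tilde u_t^2)
  -\tfrac2{p+1}\Gamma|\tilde u|^{p+1}\Bigr)\dd x\dd t=\tfrac{p-1}{p+1}\,I,
\]
and it is therefore smallest for $\tilde u=u$.
\end{remark}

\section{\texorpdfstring{$L^p$}{Lp}-estimates}\label{sec:Lp}

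It remains to prove Proposition~\ref{prop:K}. We need one estimate in time, which uses
(H2), and one in space, which uses only the upper and lower bounds on $V$. We abbreviate
$f(t)=f(\cdot,t)$, and functions of $L$ are defined by the spectral theorem.

\subsection{An energy estimate for \texorpdfstring{$K$}{K}}

\begin{lemma}\label{lem:energy}
Let $f\in L^2_\ap$ and $u=Kf$. Then $u\in C(\T;H^1(\R))\cap C^1(\T;L^2(\R))$ and
\[
  |\sqrt{1+L}\,u(t)|_2+|u_t(t)|_2\le C\int_\T|f(s)|_2\dd s
  \qquad\text{for all }t\in\T .
\]
\end{lemma}

\begin{proof}
For $0\le s\le\frac T2$ and $\lambda\in\sigma(L)$ let
\[
  G(s,\lambda)=\frac{\sin\bigl((s-\frac T4)\sqrt\lambda\bigr)}
  {2\sqrt\lambda\,\cos\bigl(\frac T4\sqrt\lambda\bigr)},
  \qquad G(s,0)=\tfrac12\bigl(s-\tfrac T4\bigr).
\]
The zeros of $\xi\mapsto\cos(\frac T4\xi)$ are the odd multiples of $\omega$. By (H2),
$|\cos(\frac T4\sqrt\lambda)|$ is therefore bounded away from $0$ on $\sigma(L)$, and
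\begin{equation}\label{eq:G}
  \sqrt{1+\lambda}\,|G(s,\lambda)|+|G_s(s,\lambda)|\le C .
\end{equation}
Moreover $G_{ss}=-\lambda G$, $G(0,\lambda)+G(\frac T2,\lambda)=0$ and
$G_s(0,\lambda)+G_s(\frac T2,\lambda)=1$. For $k\in\Zodd$ put
$g_k=\int_0^{T/2}G\,\ee^{-\ii k\omega s}\dd s$. Since $\ee^{-\ii k\omega T/2}=-1$,
integration by parts gives
\[
  \int_0^{T/2}G_s\,\ee^{-\ii k\omega s}\dd s=\ii k\omega g_k,\qquad
  -\lambda g_k=\int_0^{T/2}G_{ss}\,\ee^{-\ii k\omega s}\dd s=-1-k^2\omega^2g_k .
\]
So $g_k=(\lambda-k^2\omega^2)^{-1}$. Comparing Fourier coefficients with \eqref{eq:K},
we find
\[
  u(t)=\int_0^{T/2}G(s,L)f(t-s)\dd s,\qquad
  u_t(t)=\int_0^{T/2}G_s(s,L)f(t-s)\dd s .
\]
The estimate now follows from \eqref{eq:G}. So does the continuity in $t$, because
translations are continuous in $L^1(\T;L^2(\R))$.
\end{proof}

\subsection{Dyadic decomposition}

For $j\in\N_0$ let $P_j$ be the spectral projection of $\sqrt{1+L}$ for the interval
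$[2^j,2^{j+1})$. These projections preserve real-valuedness, commute with $K$, and sum
strongly to the identity. They obey the usual Bernstein inequalities.

\begin{lemma}\label{lem:bernstein}
For $h\in L^2(\R)$ and $j\in\N_0$ we have
\[
  |P_jh|_\infty\le C2^{j/2}|P_jh|_2,\qquad
  |P_jh|_2\le C2^{j(\frac12-\frac1q)}|h|_{q'} .
\]
\end{lemma}

\begin{proof}
The function $g=P_jh$ satisfies $|g'|_2\le C|\sqrt Lg|_2\le C2^j|g|_2$. The first claim
thus follows from Sobolev's inequality $|g|_\infty^2\le C|g|_2|g'|_2$. By H\"older's
inequality it implies the second:
\[
  |g|_2^2=\int_\R h\bar g\,V\dd x
  \le|h|_{q'}\,|g|_2^{2/q}|g|_\infty^{1-2/q}
  \le C2^{j(\frac12-\frac1q)}|h|_{q'}|g|_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:K}]
Let $f\in L^2_\ap\cap L^{q'}$ with $\norm f_{q'}\le1$, so that
$\int_\T|f(s)|_{q'}\dd s\le T^{1/q}$. Write $u=Kf=\sum_{j\ge0}u_j$ with
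$u_j=P_ju=KP_jf$. Lemma~\ref{lem:energy} and the second inequality of
Lemma~\ref{lem:bernstein} give, for all $t$,
\[
  2^j|u_j(t)|_2+|\partial_xu_j(t)|_2+|\partial_tu_j(t)|_2
  \le C\int_\T|P_jf(s)|_2\dd s\le C2^{j(\frac12-\frac1q)} .
\]
The first inequality of Lemma~\ref{lem:bernstein} applies to $u_j(t)$ and to
$\partial_tu_j(t)$. We obtain
\[
  \norm{u_j}_2+\norm{u_j}_\infty\le C2^{-j/q},\qquad
  |\partial_xu_j(t)|_2+|\partial_tu_j(t)|_\infty\le C2^j .
\]
The first bound is summable in $j$, so $\norm u_2+\norm u_\infty\le C$. Using the second
bound for $j<N$ and the first for $j\ge N$, we also get
\[
  |u(x,t)-u(y,s)|\le C2^N\bigl(|x-y|^{1/2}+|t-s|\bigr)+C2^{-N/q}
  \qquad\text{for every }N\in\N .
\]
This gives a modulus of continuity independent of $f$. As $L^2_\ap\cap L^{q'}$ is dense
in $L^{q'}_\ap$, the operator $K$ extends to $L^{q'}_\ap$ with the same bounds.
\end{proof}

\appendix

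\section{Examples}\label{sec:examples}

Periodic step potentials that satisfy (H2), and interfaces between them, are given in
\cite[Appendix~C]{HOR}. In the simplest of these, two values alternate and a wave needs
the time $\frac T4$ to cross each step. We show that the values may also vary from step
to step. The proof uses the reduction to a difference operator that is familiar from
equilateral metric graphs, cf.\ \cite{Cattaneo}.

\begin{lemma}
Let $(z_i)_{i\in\Z}$ be a bounded sequence with $\inf_iz_i>0$ and
\[
  d\coloneqq\inf_{i\text{ odd}}z_i-\sup_{i\text{ even}}z_i>0 .
\]
Choose points $x_i$ with $z_i(x_i-x_{i-1})=\frac T4$, and let $V=z_i^2$ on
$I_i=(x_{i-1},x_i)$. Then \textup{(H2)} holds with $\omega=\frac{2\pi}T$.
\end{lemma}

\begin{proof}
Let $\lambda\ge0$ be such that $\vartheta=\frac T4\sqrt\lambda$ satisfies
$2|\cos\vartheta|\sup_iz_i<d$. In particular $\sin\vartheta\ne0$. It suffices to show
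that $\lambda\notin\sigma(L)$ or, since $L$ is self-adjoint, that $L-\lambda$ is onto.

Given $f\in L^2(\R)$, solve $(L-\lambda)w=f$ on each $I_i$ with zero boundary values.
After rescaling, each of these is a Dirichlet problem for
$-\frac{\mathrm d^2}{\mathrm dy^2}-\lambda$ on $(0,\frac T4)$, which is uniquely solvable
as $\sin\vartheta\ne0$. So $\norm w_{H^2(I_i)}\le C_\lambda\norm f_{L^2(I_i)}$ uniformly
in $i$, and the jumps of $w'$ at the points $x_i$ form a sequence in $\ell^2(\Z)$. For
$\phi\in\ell^2(\Z)$ define
\[
  h(x)=\frac{\phi_{i-1}\sin\bigl(\sqrt\lambda z_i(x_i-x)\bigr)
  +\phi_i\sin\bigl(\sqrt\lambda z_i(x-x_{i-1})\bigr)}{\sin\vartheta},\qquad x\in I_i .
\]
Then $h$ extends continuously to $\R$, solves $(L-\lambda)h=0$ on each $I_i$, and $h'$
jumps at $x_i$ by $\frac{\sqrt\lambda}{\sin\vartheta}(B\phi)_i$, where
\[
  (B\phi)_i=z_i\phi_{i-1}+z_{i+1}\phi_{i+1}-(z_i+z_{i+1})\phi_i\cos\vartheta .
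\]
Let $B_0$ be the operator that, for each odd $i$, exchanges $\phi_{i-1}$ and $\phi_i$
and multiplies both by $z_i$. It is invertible on $\ell^2(\Z)$, and
\[
  \norm{B-B_0}\le\sup_{i\text{ even}}z_i+2|\cos\vartheta|\sup_iz_i
  <\inf_{i\text{ odd}}z_i=\norm{B_0^{-1}}^{-1}.
\]
Hence $B$ is invertible, and $\phi$ can be chosen so that the jumps of $h'$ cancel those
of $w'$. Then $w+h\in H^2(\R)$ and $(L-\lambda)(w+h)=f$.
\end{proof}

For instance, Theorem~\ref{thm:main}(a) applies to every choice of $z_i\in[3,4]$ for odd
$i$ and $z_i\in[1,2]$ for even $i$.

\end{document}
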